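\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Min}{\mathrm{Min}}
\newcommand{\Lk}{\mathrm{Lk}}

\begin{document}

\begin{center}
{\large \textbf{A short solution to the isomorphism problem\\ for large-type Artin groups.}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of Vaskou's theorem that two large-type Artin groups are isomorphic exactly when their defining graphs are twist-equivalent. The original proof goes through a classification of all dihedral Artin subgroups. We replace it by a parity argument: if an element is hyperbolic on the Deligne complex and its centraliser is not solvable, then its class in the abelianisation is divisible by $2$. No isomorphism can send a standard generator to such an element.
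\end{abstract}

\section{Introduction.}

A \textbf{defining graph} is a finite simplicial graph $\Gamma$ in which each edge $\{s,t\}$ carries an integer label $m_{st}\geq 2$. The \textbf{Artin group} $A_\Gamma$ is generated by the vertices of $\Gamma$, called the \textbf{standard generators}, subject to one relation
$$\underbrace{sts\cdots}_{m_{st}}=\underbrace{tst\cdots}_{m_{st}}$$
for each edge. Killing the squares of the standard generators gives the \textbf{Coxeter group} $W_\Gamma$, in which the conjugates of the generators are called \textbf{reflections}. The graph and its two groups are \textbf{large-type} when no label equals $2$.

Different graphs may define the same group. Suppose that $\Gamma$ is large-type, that $\{a,b\}$ is an edge with odd label, and that $U$ is a union of components of $\Gamma\setminus\{a,b\}$. Reattach to $b$ the edges going from $U$ to $a$, and to $a$ the edges going from $U$ to $b$, keeping their labels. This is the large-type case of the \textbf{diagram twist} of Brady, McCammond, M\"uhlherr and Neumann (\cite{BMMN}). Two graphs are \textbf{twist-equivalent} if they are related by a sequence of diagram twists and isomorphisms of labelled graphs.

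The \textbf{isomorphism problem} asks when two graphs define isomorphic groups. It was solved among right-angled Artin groups by Droms (\cite{Dr}), among spherical ones by Paris (\cite{Pa}), and among connected large-type triangle-free ones by Crisp (\cite{Cr}). Vaskou then solved it among all large-type Artin groups (\cite{Va}), building on the solution for large-type Coxeter groups by M\"uhlherr and Weidmann (\cite{MW}). For later progress, see \cite{MV, JMS} on Artin groups and \cite{Fi} on Coxeter groups.

\subsection{Main results.}

Our purpose is to give a simpler proof of Vaskou's theorem, in its full generality.

\begin{thmA}[\cite{Va}]
Let $\Gamma$ and $\Gamma'$ be large-type defining graphs. Then $A_\Gamma\cong A_{\Gamma'}$ if and only if $\Gamma$ is twist-equivalent to $\Gamma'$.
\end{thmA}

As in \cite{Va}, we pass to the Coxeter groups and conclude with \cite{MW}. The passage is provided by the next statement, which is also implicit in \cite{Va}.

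\begin{thmB}
Let $\Gamma$ and $\Gamma'$ be connected large-type graphs with at least three vertices. Every isomorphism $A_\Gamma\to A_{\Gamma'}$ descends to an isomorphism $W_\Gamma\to W_{\Gamma'}$ that takes reflections to reflections.
\end{thmB}

We deduce it from a test for recognising standard generators. Call a vertex of $\Gamma$ \textbf{inner} if its valence is at least $2$. An element of a free abelian group is \textbf{primitive} if it is not divisible by any integer $n\geq 2$.

\begin{thmC}
Let $\Gamma$ be a connected large-type graph with at least one edge. An element $g\in A_\Gamma$ is conjugate to $s^{\pm1}$ for some inner vertex $s$ if and only if its centraliser $C(g)$ is not solvable and its class in the abelianisation of $A_\Gamma$ is primitive.
\end{thmC}

\subsection{Strategy.}

The difficulty comes from elements such as $abcabc$, where $a,b,c$ span a triangle with labels $(3,3,3)$. This element is hyperbolic on the Deligne complex, and its centraliser is a dihedral Artin group that does not come from an edge of $\Gamma$. Vaskou classifies these exotic subgroups by determining the minsets and centralisers of their central elements. He then separates them from the edge subgroups by the way they intersect, and recovers generators as intersections of edge subgroups.

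Martin and Vaskou later recognised powers of generators by the isomorphism type of their centralisers (\cite[Proposition 3.1]{MV}). Theirs is the closest result to Theorem C, and we take from it the idea of testing generators by their centralisers. Its proof relies on the description of minsets and centralisers of hyperbolic elements in \cite{Va}.

The new observation here is that this description is not needed, because the abelianisation already separates the troublesome hyperbolic elements from the generators. If $g$ is hyperbolic and $C(g)$ is not solvable, then three flat strips meet along an axis of $g$. Following one strip for one period writes a conjugate of $g$ as a product of terms $ts$ or $t^{-1}s^{-1}$ with $m_{st}=3$. Each such term is divisible by $2$ in the abelianisation. We never determine $g$, its minset or its centraliser. The abelianisation also handles the even-labelled leaves, for which \cite{Va} uses a further algebraic characterisation and Garside normal forms.

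No result of \cite{Va} or \cite{MV} is used. Apart from \cite{MW} and standard facts on CAT(0) spaces and free products, we quote only the classical results in Theorem \ref{ThmClassical} and the simple connectivity of the Deligne complex. We do not reprove the classification of dihedral subgroups in \cite{Va}, nor its results on more general $2$-dimensional groups.

\bigskip
\textbf{Organisation of the paper:} Section 2 fixes notation and a metric on the Deligne complex. Section 3 contains the parity argument. We prove Theorem C in Section 4, and Theorems B and A in Section 5.

\section{Preliminaries.}

This section collects the standard material we need. In Sections 2, 3 and 4, the graph $\Gamma$ is large-type, connected, and has at least one edge.

\subsection{The abelianisation and the edge subgroups.}

We write $[g]$ for the class of $g\in A_\Gamma$ in the abelianisation, with additive notation. The presentation shows that $[s]=[t]$ exactly when the vertices $s$ and $t$ are joined by a path of odd-labelled edges, and that the abelianisation is free abelian on the distinct classes $[s]$. The \textbf{height} is the homomorphism $A_\Gamma\to\Z$ that sends every standard generator to $1$.

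For an edge $\{s,t\}$, let $A_{st}$ be the subgroup generated by $s$ and $t$.

\begin{thm}\label{ThmClassical}
Let $\{s,t\}$ be an edge of $\Gamma$.
\\(1) \textup{(\cite{vdL})} The subgroup $A_{st}$ is naturally isomorphic to the Artin group of this edge, and contains no other standard generator.
\\(2) \textup{(\cite[Lemma 6]{AS})} If $s^{i_1}t^{j_1}\cdots s^{i_n}t^{j_n}=1$, where $n\geq1$ and all exponents are non-zero, then $n\geq m_{st}$.
\end{thm}

Let $m=m_{st}$. Put $k_{st}=m$ if $m$ is odd and $k_{st}=m/2$ if $m$ is even, and set
$$z_{st}=(st)^{k_{st}}, \qquad\text{so that}\qquad [z_{st}]=k_{st}([s]+[t]) \ \text{ with } \ k_{st}\geq2.$$
Write $x=sts\cdots$ ($m$ letters) and $y=st$. If $m$ is odd, then $A_{st}=\langle x,y\mid x^2=y^m\rangle$, and conjugation by $x$ exchanges $s$ and $t$. If $m$ is even, then $A_{st}=\langle s,y\mid sy^{m/2}=y^{m/2}s\rangle$. Hence $z_{st}$ is central in $A_{st}$, and
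\begin{equation}\label{EqQuotient}
A_{st}/\langle z_{st}\rangle\cong
\begin{cases}
(\Z/2)*(\Z/m) & \text{if $m$ is odd,}\\
\Z*(\Z/k_{st}) & \text{if $m$ is even.}
\end{cases}
\end{equation}
These free products are not solvable, have trivial centre, and their non-trivial elements have cyclic centralisers. Consequently $A_{st}$ is not solvable, its centre is $\langle z_{st}\rangle$, and every non-central element has abelian centraliser in $A_{st}$.

\subsection{The Deligne complex.}

\begin{defi}[\cite{CD}]
The \textbf{Deligne complex} $X$ is the geometric realisation of the poset of left cosets in $A_\Gamma$ of the subgroups $\{1\}$, $\langle s\rangle$ and $A_{st}$, where $s$ runs over the vertices of $\Gamma$ and $\{s,t\}$ over its edges. These cosets are the vertices of \textbf{type} $0$, $1$ and $2$ respectively. We identify type $0$ vertices with group elements.
\end{defi}

The complex $X$ is simply connected (\cite{CD}), and its triangles have the form $(h,h\langle s\rangle,hA_{st})$. The group acts by left multiplication, preserving types. Points with non-trivial stabiliser lie on edges joining a type $1$ vertex to a type $2$ vertex, and every point other than a type $2$ vertex has cyclic stabiliser. The type $2$ neighbours of $h\langle s\rangle$ correspond to the edges of $\Gamma$ at $s$, so there are at least two of them exactly when $s$ is inner.

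We make all triangles isometric to a single Euclidean triangle, with angles $\pi/3$, $\pi/2$ and $\pi/6$ at the vertices of type $0$, $1$ and $2$. Unlike the Moussong metric used in \cite{CD, Va}, this metric ignores the labels. It is a geometric form of the small cancellation viewpoint of \cite{AS}. The links of vertices are the following metric graphs.
\begin{itemize}
\item At a type $0$ vertex, the link is $\Gamma$, with edges of length $2\pi/3$.
\item At a type $1$ vertex $p$, the link is the complete bipartite graph between the elements of $p$ and the type $2$ neighbours of $p$, with edges of length $\pi/2$.
\item At a type $2$ vertex $v=gA_{st}$, the link has as vertices the cosets of $\langle s\rangle$ and $\langle t\rangle$ contained in $v$. Each element $h\in v$ gives an edge of length $\pi/3$ from $h\langle s\rangle$ to $h\langle t\rangle$, which we also call $h$. By Theorem \ref{ThmClassical}.(2), every cycle has at least $2m_{st}\geq6$ edges.
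\end{itemize}
In each case all cycles have length at least $2\pi$. By the link condition, $X$ is a complete CAT(0) space (\cite[Chapter II.5]{BH}). Since it has finitely many shapes of cells, every element of $A_\Gamma$ is either \textbf{elliptic}, meaning that it fixes a point, or \textbf{hyperbolic}, meaning that it translates a geodesic line, called an \textbf{axis} (\cite{Br}).

\begin{thm}[{\cite[Theorem II.6.8]{BH}}]\label{ThmMin}
The union $\Min(g)$ of the axes of a hyperbolic element $g$ is convex. It splits isometrically as $Y\times\R$, where $Y$ is CAT(0) and the axes are the lines $\{y\}\times\R$. Every element of $C(g)$ preserves $\Min(g)$ and acts on it as the product of an isometry of $Y$ and a translation of $\R$.
\end{thm}

\section{Centralisers of hyperbolic elements.}

The aim of this section is the following parity statement.

\begin{prop}\label{PropParity}
Let $g\in A_\Gamma$ be hyperbolic, and suppose that $C(g)$ is not solvable. Then $[g]\in2\Z[s]$ for some inner vertex $s$.
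\end{prop}

We begin by finding an axis along which the minset branches, an idea that comes from \cite[Section 3]{Va}. A \textbf{tripod} is a metric tree made of three non-degenerate segments with a common endpoint.

\begin{lemma}\label{LemmaTripod}
Let $g$ be hyperbolic, with $\Min(g)=Y\times\R$. If $Y$ contains no isometrically embedded tripod, then $C(g)$ is solvable.
\end{lemma}

\noindent\textbf{Proof:} Let $y\in Y$ and $\ell=\{y\}\times\R$. If $\ell$ meets the interior of a triangle, choose a point $x\in\ell$ there. Otherwise, choose $x$ in the interior of an edge contained in $\ell$. In both cases a small ball about $x$ in $X$ is isometric to a ball about $(o,0)$ in $Q\times\R$, where $Q$ is a union of rays glued at their origin $o$, and $\ell$ corresponds to $\{o\}\times\R$.

The copy of $Y$ through $x$ is convex and orthogonal to $\ell$. Thus a small ball about $y$ in $Y$ is isometric to a convex subset of $Q$. As it contains no tripod, this subset is an interval, possibly a single point. So $Y$ is a point or a connected $1$-manifold, possibly with boundary. Being CAT(0), it is isometric to an interval of $\R$.

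It follows that $\mathrm{Isom}(Y)\times\R$ is solvable. Theorem \ref{ThmMin} gives a homomorphism from $C(g)$ to this group. Its kernel fixes an axis pointwise, so it fixes a point that is not a type $2$ vertex, and is cyclic. Hence $C(g)$ is solvable.
\hfill$\Box$
\bigskip

The second lemma describes how branching can occur at a type $2$ vertex. The same configuration is treated in \cite[Section 3.2]{Va}, using the classification of shortest relations in \cite[Lemma 3.1]{MPa}. We give a direct computation instead.

\begin{lemma}\label{LemmaTheta}
Let $v$ be a coset of $A_{st}$. Suppose that two vertices of $\Lk(v)$ are joined by three embedded paths, each with three edges, that meet only at their endpoints. Orient the paths so that they start at a coset of $\langle s\rangle$, and let $h$ and $h'$ be the first and last edges of one of them. Then $m_{st}=3$, and $h^{-1}h'$ is $ts$ or $t^{-1}s^{-1}$.
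\end{lemma}

\noindent\textbf{Proof:} Two of the paths form a cycle with six edges, so $m_{st}=3$. After translating we may assume that $h=1$. The edges of the chosen path are then $1$, $t^k$ and $h'=t^ks^l$, with $k,l\neq0$, and the path goes from $\langle s\rangle$ to $t^ks^l\langle t\rangle$. Put $d=1-kl$. We must show that $d=0$.

Either of the other two paths has edges $s^{-i}$, $s^{-i}t^p$ and $s^{-i}t^ps^q$, for some integers $i,p,q$ with $i\neq0$. It ends at the same vertex, so for some $j\in\Z$ we have
\begin{equation}\label{EqHexagon}
t^ps^q=s^it^ks^lt^j.
\end{equation}
The matrices $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\-1&1\end{smallmatrix}\right)$ satisfy the braid relation, so we may substitute them for $s$ and $t$ in \eqref{EqHexagon}. This gives
$$\begin{pmatrix}1&q\\-p&1-pq\end{pmatrix}=\begin{pmatrix}1-ik-j(l+id)&l+id\\-k-jd&d\end{pmatrix}.$$
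The off-diagonal entries yield $p+q=k+l+(i+j)d$, whereas taking heights in \eqref{EqHexagon} yields $p+q=k+l+i+j$. Since $d\neq1$, we get $j=-i$. As $i\neq0$, the top left entries now give
$$id=k-l.$$
The two other paths have different first edges, so this equation holds for two different values of $i$. Therefore $d=0$, that is, $k=l=\pm1$.
\hfill$\Box$
\bigskip

\noindent\textbf{Proof of Proposition \ref{PropParity}:} By Lemma \ref{LemmaTripod}, $\Min(g)$ contains a convex subspace $T\times\R$, where $T$ is a tripod. It consists of three $g$-invariant flat strips glued along an axis $\ell$. At any point $x\in\ell$, the strips trace three arcs of length $\pi$ in the link of $x$. These arcs join the two directions of $\ell$ and are otherwise disjoint. In particular, the two directions are points of valence at least $3$ in the link, at distance exactly $\pi$ from each other.
\medskip

\noindent\underline{Step 1: Locating the axis.} The link of an interior point of a triangle is a circle, so $\ell$ contains no such point and is a union of edges. In the link of a type $0$ vertex, points of valence at least $3$ are vertices of $\Gamma$, and their distances are multiples of $2\pi/3$. So $\ell$ contains no type $0$ vertex. Its successive vertices can therefore be written
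$$\dots,\ p_0,\ v_1,\ p_1,\ v_2,\ p_2,\ \dots$$
where $p_i$ is a coset of $\langle s_i\rangle$ for some standard generator $s_i$, each $v_i$ has type $2$, and $gp_0=p_n$ for some $n\geq1$. Since $p_0$ has two type $2$ neighbours, $s_0$ is inner.
\medskip

\noindent\underline{Step 2: Following one strip.} Fix one of the three strips, $S$. Along each edge of $\ell$, it enters a single triangle of $X$. The arc of $S$ in $\Lk(p_i)$ has length $\pi$, so it consists of two edges, leading from $v_i$ to $v_{i+1}$ through some element $h_i\in p_i$. Thus the triangles that $S$ enters along $[v_i,p_i]$ and $[p_i,v_{i+1}]$ both have $h_i$ as their type $0$ vertex. As $g$ preserves $S$, we have $gh_0=h_n$.

In $\Lk(v_i)$, the three arcs go from $p_{i-1}$ to $p_i$ and have three edges each. In particular $s_{i-1}\neq s_i$, and $v_i$ is a coset of $A_{s_{i-1}s_i}$. The arc of $S$ begins with the edge $h_{i-1}$ and ends with the edge $h_i$. By Lemma \ref{LemmaTheta},
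$$m_{s_{i-1}s_i}=3\qquad\text{and}\qquad[h_i]-[h_{i-1}]=\pm([s_{i-1}]+[s_i]).$$
The first equality shows that all the classes $[s_i]$ equal $[s_0]$. Summing the second over $1\leq i\leq n$ gives $[g]=[h_n]-[h_0]\in2\Z[s_0]$.
\hfill$\Box$

\begin{rem}
For $g=abcabc$ in the $(3,3,3)$ triangle group, this argument produces the factorisation $(ab)(ca)(bc)$, and indeed $[g]=6[a]$.
\end{rem}

\section{Recognising the standard generators.}

We now add the elliptic elements to the picture and prove Theorem C. The arguments for these elements are standard; compare \cite[Lemma 8]{Cr} and \cite[Lemma 3.5]{MV}.

\begin{prop}\label{PropThreeCases}
Let $g\in A_\Gamma$ be a non-trivial element whose centraliser is not solvable. Up to conjugating $g$, one of the following holds:
\\(1) $g$ is a power of an inner vertex;
\\(2) $g$ is a power of $z_{st}$ for some edge $\{s,t\}$, and $C(g)=A_{st}$;
\\(3) $[g]\in2\Z[s]$ for some inner vertex $s$.
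\end{prop}

\noindent\textbf{Proof:} If $g$ is hyperbolic, then (3) holds by Proposition \ref{PropParity}. Suppose that $g$ is elliptic. Every point stabiliser lies in the stabiliser of a type $2$ vertex, so $g$ fixes at least one such vertex.

If $g$ fixes two of them, it fixes the geodesic between them. Since $g\neq1$, this geodesic is an edge path whose vertices alternate between types $2$ and $1$. It passes through some vertex $h\langle s\rangle$ with two type $2$ neighbours. Then $s$ is inner and $g\in h\langle s\rangle h^{-1}$, which gives (1).

If $g$ fixes exactly one type $2$ vertex, then $C(g)$ fixes it too. After conjugating, $C(g)\subseteq A_{st}$ for some edge $\{s,t\}$. As $C(g)$ is not abelian, $g$ is central in $A_{st}$ by Section 2.1, which gives (2).
\hfill$\Box$
\bigskip

For the converse we need much less than the known description of the centraliser of a generator (\cite[Remark 4.6]{MPb}).

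\begin{lemma}\label{LemmaInner}
If $s$ is an inner vertex, then $C(s)$ contains a free group of rank $2$.
\end{lemma}

\noindent\textbf{Proof:} Let $t$ and $u$ be distinct neighbours of $s$. The fixed set $F$ of $s$ is a convex subgraph of $X$, hence a tree, and it is preserved by $C(s)$. It contains the vertex $p=\langle s\rangle$ and its neighbours $v=A_{st}$ and $w=A_{su}$. Let $F_v$ and $F_w$ be the components of $F\setminus\{p\}$ containing $v$ and $w$.

Let $n\neq0$. By Theorem \ref{ThmClassical}.(2), no non-trivial power of $s$ commutes with $t$, so $z_{st}^n\notin\langle s\rangle$. The element $z_{st}^n\in C(s)$ therefore fixes $v$ and moves $p$, whence $z_{st}^nF_w\subseteq F_v$. Symmetrically, $z_{su}^nF_v\subseteq F_w$. By the ping-pong lemma, $z_{st}$ and $z_{su}$ generate a free group of rank $2$.
\hfill$\Box$
\bigskip

\noindent\textbf{Proof of Theorem C:} Let $g$ be conjugate to $s^{\pm1}$, with $s$ inner. Then $[g]=\pm[s]$ is primitive, and $C(g)$ is not solvable by Lemma \ref{LemmaInner}.

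Conversely, suppose that $[g]$ is primitive and $C(g)$ is not solvable. Then $g\neq1$, and Proposition \ref{PropThreeCases} applies. Case (2) would make $[g]$ divisible by $k_{st}\geq2$, and case (3) would make it divisible by $2$. So $g$ is conjugate to $s^n$ with $s$ inner, and primitivity forces $n=\pm1$.
\hfill$\Box$

\section{The isomorphism problem.}

We first descend to the Coxeter groups when the graphs are connected, and then deduce Theorem A for arbitrary large-type graphs.

\subsection{Passing to the Coxeter groups.}

\noindent\textbf{Proof of Theorem B:} Let $\varphi:A_\Gamma\to A_{\Gamma'}$ be an isomorphism. It is enough to show that, for every vertex $a$ of $\Gamma$, the image of $\varphi(a)$ in $W_{\Gamma'}$ is a reflection. Indeed, $\varphi$ then induces a homomorphism $W_\Gamma\to W_{\Gamma'}$ taking reflections to reflections, and the same statement for $\varphi^{-1}$ provides its inverse.
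\medskip

\noindent\underline{Case 1: $a$ is conjugate to an inner vertex.} Both conditions in Theorem C are preserved by isomorphisms. So $\varphi(a)$ is conjugate to $s^{\pm1}$ for an inner vertex $s$ of $\Gamma'$, and it maps to a reflection.
\medskip

Let $I$ and $I'$ be the subgroups of the two abelianisations generated by the classes of inner vertices. Case 1, applied to $\varphi$ and to $\varphi^{-1}$, shows that $\varphi$ carries $I$ onto $I'$.
\medskip

\noindent\underline{Case 2: $a$ is not conjugate to an inner vertex.} In a connected graph with at least three vertices, every edge has an inner endpoint. So $a$ has a unique neighbour $b$, which is inner. The label $m_{ab}$ is even, as otherwise $a$ would be conjugate to $b$. Hence no other vertex has class $[a]$, and
$$[z_{ab}]=k_{ab}([a]+[b])\notin I.$$
Put $g=\varphi(z_{ab})$. Its centraliser contains $\varphi(A_{ab})$, so it is not solvable. Since $[g]\notin I'$, cases (1) and (3) of Proposition \ref{PropThreeCases} are excluded. After composing $\varphi$ with a conjugation, we therefore have
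$$g=z_{st}^n\qquad\text{and}\qquad\varphi(a)\in C(g)=A_{st}$$
for some edge $\{s,t\}$ of $\Gamma'$ and some $n\neq0$. In the abelianisation,
$$k_{ab}[\varphi(ab)]=[g]=nk_{st}([s]+[t]).$$
One of $s$ and $t$ is inner and $[g]\notin I'$, so $[s]\neq[t]$. Thus $[s]+[t]$ is primitive, and $[\varphi(ab)]$ is an integer multiple of it. In particular $\varphi(ab)$ has even height. By Case 1, $\varphi(b)$ has height $\pm1$, so $\varphi(a)$ has odd height.

The image of $\varphi(a)$ in $W_{\Gamma'}$ is then a word of odd length in the involutions $s$ and $t$. Such a word reduces to an alternating word of odd length, which is a conjugate of $s$ or $t$.
\hfill$\Box$

\subsection{Twist-equivalence of the defining graphs.}

The result we need about Coxeter groups is the following. We apply it only to isomorphisms that preserve reflections.

\begin{thm}[{M\"uhlherr--Weidmann, \cite[Corollary B]{MW}}]\label{ThmMW}
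If $\Gamma$ and $\Gamma'$ are large-type defining graphs with $W_\Gamma\cong W_{\Gamma'}$, then they are twist-equivalent.
\end{thm}

As in \cite{Va}, disconnected graphs are handled by the Grushko decomposition. This requires a well-known lemma.

\begin{lemma}\label{LemmaIndecomposable}
If $\Gamma$ is large-type, connected and has an edge, then $A_\Gamma$ is neither cyclic nor a non-trivial free product.
\end{lemma}

\noindent\textbf{Proof:} The subgroups $A_{st}$ are not cyclic, so neither is $A_\Gamma$. Consider the Bass--Serre tree of a free splitting of $A_\Gamma$. Each $A_{st}$ has non-trivial centre, so it is freely indecomposable. Not being cyclic, it fixes a vertex of the tree by the Kurosh subgroup theorem. A non-trivial element fixes at most one vertex, so two edges of $\Gamma$ with a common endpoint give the same vertex. By connectedness $A_\Gamma$ fixes a vertex, and the splitting is trivial.
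\hfill$\Box$
\bigskip

\noindent\textbf{Proof of Theorem A:} $(\Leftarrow)$ This direction is due to \cite{BMMN}. Suppose that $\Gamma'$ is obtained from $\Gamma$ by twisting $U$ along the odd-labelled edge $\{a,b\}$, and let $\Delta=aba\cdots$ ($m_{ab}$ letters). Conjugation by $\Delta^{\pm1}$ exchanges $a$ and $b$. Hence sending each vertex $u$ of $U$ to $\Delta u\Delta^{-1}$, and every other vertex to itself, defines a homomorphism $A_{\Gamma'}\to A_\Gamma$. The same formula with $\Delta^{-1}$ in place of $\Delta$ defines its inverse.
\medskip

$(\Rightarrow)$ An Artin group is the free product of the Artin groups of the components of its graph. By Lemma \ref{LemmaIndecomposable} this is a Grushko decomposition, whose infinite cyclic factors come from the isolated vertices. Uniqueness of that decomposition matches the components of $\Gamma$ with those of $\Gamma'$ so that matched components have isomorphic Artin groups. A twist of a component is a twist of the whole graph. We may therefore assume that both graphs are connected and have an edge.

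Such a graph has at least three vertices exactly when it has an inner vertex, and by Theorem C this depends only on the group. There are thus two cases.

If both graphs are single edges, the quotients of the two groups by their centres are given by \eqref{EqQuotient}. The abelianisation of such a quotient is $\Z/2m$ when the label $m$ is odd, and $\Z\times\Z/(m/2)$ when it is even. This determines $m$, so the labelled graphs are isomorphic.

If both graphs have at least three vertices, then $W_\Gamma\cong W_{\Gamma'}$ by Theorem B, and the graphs are twist-equivalent by Theorem \ref{ThmMW}.
\hfill$\Box$

\end{document}
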